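# Online Graph Partitioning in Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to place communicating processes in a network online. There are $n$ processes and $m$ capacitated servers, and the servers form a metric space of aspect ratio $\Delta$. Requests between pairs of processes arrive one at a time, and each costs the distance between the two hosting servers. Processes can be migrated at a cost proportional to the distance traveled.

Let $N=nm\Delta$. We prove that *every* network admits a randomized $\operatorname{polylog}(N)$-competitive algorithm for *arbitrary* requests if capacities may be exceeded by a factor $O(\log^2N)$. In hierarchies with constantly many levels, a factor $O(\log N)$ suffices. We also prove that almost this much is necessary. With two levels and two server sizes, augmentation $C$ forces a competitive ratio of $N^{\Omega(1/(C\log\log N))}$. Hence a polylogarithmic ratio requires $C=\Omega(\log N/(\log\log N)^2)$.

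The upper bound rests on a concave substitute for shortest-path distances whose partial derivatives are multiplicatively stable. It lets us maintain a low-diameter clustering of the communication history with few migrations. The lower bound comes from the local decoding of Reed–Muller codes.

## 1 Introduction

The cost of communication in a distributed application depends on where its processes run. Two processes may share a server, a rack, or only a data center, and servers differ in size. Migration can bring communication partners together, but it is expensive and future demands are unknown.

Work on this trade-off has concentrated on the simplest network, in which identical servers of capacity $k$ are all at distance one. Avin et al. [2] gave a deterministic $O(k\log k)$-competitive algorithm for it with constant capacity augmentation, together with a deterministic lower bound of $\Omega(k)$. Henzinger, Neumann, Räcke and Schmid [15] obtained tight logarithmic bounds with randomization. Their result is for the *learning model*, where the connected components of the request graph can be packed onto the servers and must be kept together. They asked whether polylogarithmic ratios are possible without this condition.

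The broader goal is to handle general network topologies. Dallot et al. [11] describe a line of work that approaches it one host graph at a time, with cliques, lines and stars as the first cases. This paper treats all networks and all request sequences at once.

### 1.1 Our Contributions

We allow any metric on the servers, any capacities, and process sizes that may depend on the server. We prove the following.

- **All networks (Theorem 10).** There is a randomized $\operatorname{polylog}(N)$-competitive algorithm with augmentation $O(\log^2N)$. In a hierarchy with $h$ levels, augmentation $O(h\log N)$ suffices.
- **Lower bound (Theorem 12).** In a network of identical racks, each with one large and many small servers, every randomized algorithm with augmentation $C$ can be forced to have ratio $N^{\Omega(1/(C\log\log N))}$.

For hierarchies of constant depth, the augmentation needed for a polylogarithmic ratio is therefore $(\log N)^{1\pm o(1)}$. If the network is a connected unweighted graph on the servers, such as a torus or an arbitrary tree, then $\Delta\le m$ and all bounds are polylogarithmic in $n$ and $m$.

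As a complement, we show that the lower bound depends on the irregularity of the network. In regular $h$-level hierarchies, augmentation $O(h)$ is enough (Theorem 11).

Our algorithms are obtained through the minimax theorem, and we make no claim about their running time. The guarantees include an additive term that depends on the instance but not on the requests. We have not optimized the exponents in the competitive ratios.

**Technical Novelty.** By the minimax theorem we may assume that the input distribution is known. The algorithm can then compute the probability that the offline optimum separates two processes. These probabilities form a metric, and it is natural to cluster the processes in it. The difficulty is migration. One new short edge can change the distances between two huge clusters, and the probabilities themselves fluctuate much more than the optimum moves.

We cluster a graph that records the communication history. A convex program lengthens its edges until no edge has much influence on the clustering. Lengthening an edge then causes little migration, and migration caused by shortening edges can be charged to earlier lengthenings. The solution of the convex program still fluctuates, so we follow it only up to small relative errors. For true shortest paths, such errors could shift all the influence onto one edge. Our substitute for the distance function rules this out.

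Next we assign clusters to subtrees of the network. A constant-factor error per level would give exponential overload. We remove from the optimum those processes that behave atypically for their cluster, and we round with a list-sampling rule. The overload then grows additively with the depth.

In the lower bound, the optimal placement encodes a random low-degree polynomial that is revealed one value at a time. Processes associated with a new value conflict with older ones wherever the algorithm puts them. Avoiding these conflicts requires repeated migration of old processes, on about $C$ different time scales.

**Future Directions.** For networks of unbounded depth, a gap between roughly $\log N$ and $\log^2N$ remains in the augmentation. We also leave open whether the dependence on $\Delta$ can be removed, and whether Theorem 10 can be achieved in polynomial time.

### 1.2 Related Work

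The learning model was introduced in [16] and studied further in [15, 26]. For arbitrary requests on $\ell$ identical servers, Rajaraman and Wasim [27] achieve ratio $O(k\ell\log k)$ with augmentation $1+\epsilon$. Bienkowski and Schmid [6] achieve $\tilde O(n^{23/12})$ for two servers without augmentation. Polylogarithmic ratios are known when the requests are edges of a fixed ring [25, 4]. Other hosts that have been studied include the line [22] and the star [11]. We know of no earlier polylogarithmic bound for general networks.

The static offline problem is capacitated metric labeling [21, 1], which includes non-uniform and hierarchical partitioning [19, 14]. The hardness results there are computational. Our lower bound holds against algorithms of unbounded computational power.

Several of our ingredients come from elsewhere.

- Following the posterior distribution of the optimum and then applying minimax is the framework of the recent $k$-server result [23].
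- Relaxations over the communication history appear in the offline algorithms of [22, 24].
- Entropic regularization for movement costs is used in [8, 5].
- Our rounding draws on soft assignments to centers [20], correlated sampling [7, 18] and top-down rounding on trees [13].
- Lemma 5 uses the convex clustering operator [17], for a purpose similar to the discretization in [10].
- The lower bound combines conflict constraints as in vector scheduling [9], a time-scale argument related to those for dynamic coloring [3], and list decoding along lines [28].

**Organization.** Section 2 defines the model and Section 3 presents the algorithm. Section 4 constructs its clustering subroutine, and Section 5 contains the analysis. Section 6 treats regular hierarchies and Section 7 proves the lower bound. Three proofs are deferred to Appendix A.

## 2 Preliminaries

There is a set $V$ of $n\ge2$ processes, and there are $m\ge2$ servers whose pairwise distances lie in $[1,\Delta]$. We write $N=nm\Delta$. Process $v$ has size $s(v,b)\ge0$ on server $b$. The *load* of a server is the total size of its processes. A server of capacity $k$ for unit processes corresponds to $s(v,b)=1/k$.

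We start from an assignment in which all loads are at most $1$. At time $t$ a request $\{u_t,v_t\}$ arrives. The algorithm may migrate processes, paying $\alpha\ge1$ times the distance for each. It then pays the distance between the servers of $u_t$ and $v_t$.

The offline optimum OPT keeps all loads at most $1$. An online algorithm has *augmentation* $C$ if it always keeps them at most $C$. It is *$\Gamma$-competitive* if its expected cost on every fixed sequence is at most $\Gamma\cdot\operatorname{cost}(\mathrm{OPT})+\beta$, where $\beta$ does not depend on the sequence.

**Hierarchies and Trees.** A network has *$h$ levels* if it is an ultrametric with at most $h$ distinct nonzero distances. It is *regular* if, in addition, all $s(v,b)$ are equal and balls of equal radius contain equally many servers.

For $\mu\ge2$, a *$\mu$-tree* is a rooted tree whose leaves are the servers, all at the same depth $h$. The edge above a node $a$ of depth $i$ has length $W_a=W_i$, where $W_h\ge1$, $W_1\le\mu\Delta$ and $W_i\ge\mu W_{i+1}$. In particular, $h\le2+\log_\mu\Delta$. Two leaves whose ancestors first differ at depth $i$ are at distance between $2W_i$ and $4W_i$.

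**Lemma 1.** *Say that a $\mu$-tree is solvable if the following holds for $\alpha=1$. For every horizon $H$ and every known distribution over sequences of $H$ requests, some online algorithm with augmentation $C$ has expected cost at most $\Gamma\cdot\mathbb E\operatorname{cost}(\mathrm{OPT})+\beta$. Here $\beta$ depends on neither $H$ nor the distribution. Then, for every $\alpha\ge1$ and with augmentation $C$:*

1. *If all $\mu$-trees are solvable, every network has an $O(\mu\Gamma\log m)$-competitive algorithm.*
2. *If all $\mu$-trees of depth at most $h$ are solvable, every $h$-level network has an $O(\mu\Gamma)$-competitive algorithm. For regular networks, only regular trees are needed.*

Until Section 7 we therefore fix $\alpha=1$, a $\mu$-tree, a horizon and an input distribution. We also fix one optimal solution for each input, so that OPT is a random trajectory.

**Labelings.** Let $A=(A_t)$ be a sequence of maps from $V$ to a set of labels. Its cost is
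$$\operatorname{cost}(A)=\sum_{t\ge1}\Big(\big|\{v:A_t(v)\ne A_{t-1}(v)\}\big|+\mathbf 1[A_t(u_t)\ne A_t(v_t)]\Big).$$
We identify sets with $0/1$ labelings. Let $S^a_t$ be the set of processes that OPT keeps below node $a$ at time $t$. Then
$$\operatorname{cost}(\mathrm{OPT})=\sum_{a\ne\text{root}}W_a\operatorname{cost}(S^a).$$

## 3 Algorithmic Framework

The algorithm has three components. It hands out tickets, decides which of them are active, and uses the active tickets to route each process from the root to a leaf.

**Tickets.** A *ticket* is a pair $c=(w,t')$ of a process and a time. Its *hidden label* under $A$ is $A(c)=A_{t'}(w)$. The following lemma, proved in Section 4, is our main tool.

**Lemma 2.** *Let the requests be adapted to a filtration $(\mathcal F_t)$. Let $A$ be an arbitrary random sequence of labelings, and let $0<\rho\le1$. Using $\mathcal F_t$ and additional independent random bits, one can give each process $v$ a ticket $\tau_t(v)$ at each time $t$ such that:*

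*(a) every ticket $c$ that $v$ may receive at time $t$ satisfies $\Pr[A_t(v)\ne A(c)\mid\mathcal F_t]\le\rho$;*

*(b) $\mathbb E\operatorname{cost}(\tau)=O(\log^{12}n)\cdot\big(n+\mathbb E\operatorname{cost}(A)/\rho\big)$.*

**Active Tickets.** Put
$$\eta=\frac1{100h},\qquad R_j=(1+\eta)^{-j},\qquad \omega_j=R_j-R_{j+1},\qquad \rho_j=\eta\omega_j .$$
If node $a$ has depth $i$ and $m_a$ leaves below it, let $\varphi_a=\eta^im_a/m$. The *scales* of $a$ are the integers $j\ge0$ with $R_j\ge\varphi_a$. Since $h=O(\log N)$, their number is at most $\operatorname{polylog}(N)$, with a bound independent of $\mu$. We will choose $\mu=\operatorname{polylog}(N)$ with $\mu\ge1/\eta$. Then $\eta^h\ge\mu^{-2}/\Delta$, so every scale has $\omega_j\ge N^{-O(1)}$.

We define random sets $B^a_t\subseteq A^a_t\subseteq S^a_t$ from the root down. Both equal $V$ at the root. For a child $a$ of $a'$, let
$$A^a_t=B^{a'}_t\cap S^a_t,\qquad x(v,a)=\Pr[v\in A^a_t\mid\mathcal F_t].$$
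We suppress $t$ when it is clear. For each scale $j$ of $a$ we do the following.

1. Apply Lemma 2 to $A^a$ with $\rho=\rho_j$. The resulting tickets have *weight* $\omega_j$. Tickets of different pairs $(a,j)$ count as distinct.
2. Give each process a bit, initially off. It is switched on when $x(v,a)\ge(1+\eta)R_j$ and off when $x(v,a)\le R_j$.
3. Give each ticket a status, initially inactive. Make it *active* when the bits of all its holders are on, and inactive when they are all off.

Let $\tau^{a,j}_t(v)$ be the ticket of $v$ if that ticket is active, and $\bot$ otherwise. Finally, let $B^a_t$ consist of those $v\in A^a_t$ whose active tickets at $a$ all have hidden label $1$ under $A^a$.

Here $\mathcal F_t$ contains the requests up to time $t$ and the random bits of all applications of Lemma 2. The sequence $A^a$ depends only on the input and on the bits used at proper ancestors of $a$. The other bits do not affect conditional probabilities concerning $A^a$, so the lemma applies. The algorithm never observes $A^a$ or $B^a$. It only uses their conditional distributions.

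**Routing.** The routing uses a further independent random *seed*, which stays fixed over time. The seed gives each ticket a Poisson point process on $[0,\infty)$ whose rate is the ticket's weight.

Suppose that $v$ has reached an internal node. Its *list* consists of the first $\Lambda$ points that belong to its active tickets at the children of this node. The parameter $\Lambda$ is fixed in Lemma 9. For each possible list, the seed selects one element uniformly and independently. Process $v$ continues to the child to which the selected point belongs. Thus processes with equal lists make the same choice.

If the resulting assignment has a load above $C$, we use a *fallback*. This is the outcome of the routing under another seed for which all loads are at most $C$, chosen as a function of the current active tickets. Lemma 9 shows that such a seed exists.

## 4 Maintaining Tickets

In this section we prove Lemma 2. We first solve a deterministic problem on a growing graph.

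### 4.1 The History Graph

Let $T=c_0n^4$ for a sufficiently large constant $c_0$. The node set is $V\times\{0,\dots,T\}$, of size $M=n(T+1)$. We work in *phases*. A phase begins with layer $0$ and no edges.

*Adding layer $i$ at time $t$* inserts the edges $\{(v,i-1),(v,i)\}$ for all $v$. If $u_t\ne v_t$, it also inserts the *request edge* $\{(u_t,i),(v_t,i)\}$. Node $(v,i)$ then stands for the ticket $(v,t)$. Likewise, layer $0$ stands for the time at which the phase begins. The *current node* of $v$ is its node in the newest layer.

Every edge $e$ has a nondecreasing *floor* $\ell_e\in[\ell_0,2]$, where $\ell_0=M^{-2}$. An *update* adds a layer or raises some floors. In Section 4.2 we assume that a phase adds at most $T$ layers, has at most $M^2$ updates, and always satisfies $\sum_e\ell_e\le n$.

We give each edge a length $z_e\in[\ell_0,n]$. All other pairs of nodes have length $n$. Let $d$ be the resulting shortest-path metric, and let $\epsilon=M^{-3}$.

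**Lemma 3.** *There are $\gamma=\Theta(\log^3M)$, $\xi=\Theta(\log^{-4}M)$ and functions $X(c,p)$ of the lengths, one for each pair of nodes, with the following properties. Put*
$$Z_p=\sum_c(1+X(c,p))^{-\gamma},\qquad f_p=\frac1\gamma\ln\frac M{Z_p}.$$

*(a) $X$ is nondecreasing in the lengths, $X(p,p)=0$, and $X(c,p)\ge d(c,p)$.*

*(b) $X(c,p')\le(1+\epsilon)X(c,p)+5d(p,p')$.*

*(c) $f_p$ is smooth, concave and nondecreasing in the lengths, takes values in $[0,1]$, and satisfies $z_e\,\partial_ef_p\le1$.*

*(d) If every length is multiplied by a factor in $[e^{-\xi},e^{\xi}]$, then each $\partial_ef_p$ changes by a factor of at most $2$.*

Define a probability distribution $\pi_p(c)=(1+X(c,p))^{-\gamma}/Z_p$. Part (b) gives
$$|f_p-f_{p'}|\le5d(p,p')+\epsilon,\qquad|\ln\pi_p(c)-\ln\pi_{p'}(c)|\le2\gamma\big(5d(p,p')+\epsilon\big).\tag{1}$$
We write $\pi_v$ for the distribution at the current node of $v$.

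### 4.2 Choosing the Lengths

The *variation* of a sequence of length vectors is the sum of the initial lengths of all edges and the absolute values of all later changes.

**Lemma 4.** *During a phase one can maintain online lengths $\tilde z_e\ge\ell_e/2$ of variation $O(n\log^7M)$. Under these lengths, the total $\ell_1$-movement of all distributions $\pi_v$ is $O(n\log^{11}M)$.*

*Proof.* Write $D(a,b)=a\ln(a/b)-a+b$, and recall that $D(a,b)\ge(\sqrt a-\sqrt b)^2$. After update $s$, let $E_s$ be the edge set, and let $\Phi_s(z)$ be the sum of $f_p(z)$ over the $n$ current nodes. Let $z^s$ minimize the convex function
$$G_s(z)=\sum_{e\in E_s}\big(5z_e+D(z_e,\ell_0)\big)-\Phi_s(z)\qquad\text{subject to }\ell_e\le z_e\le n.$$
Denote the minimum by $g_s$. We have $g_0\ge-n$. Evaluating $G_s$ at the floors gives $g_s=O(n\log M)$.

We keep a lazy copy $\tilde z$ of $z^s$. A new edge starts with $\tilde z_e=\ell_0$. We reset $\tilde z_e$ to $z^s_e$ whenever $|\ln(z^s_e/\tilde z_e)|>\xi$, including at the update that creates $e$. In particular, $\tilde z_e\ge\ell_e/2$.

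*Influence of an edge.* If $z^s_e<n$, optimality gives $\partial_e\Phi_s(z^s)\le\lambda$, where $\lambda=5+\ln(n/\ell_0)$. If $z^s_e=n$, then Lemma 3(c) gives $\partial_e\Phi_s(z^s)\le1$. Hence, by Lemma 3(d),
$$\partial_e\Phi_s(\tilde z)\le2\lambda=O(\log M).\tag{2}$$

*Variation.* Let $s<s'$ and $z=z^{s'}$, and let $z^-$ be the restriction of $z$ to $E_s$. This restriction is feasible after update $s$. Move the current nodes back to those of update $s$ using (1), and then give the newer edges length $n$. This shows that
$$\Phi_{s'}(z)\le\Phi_s(z^-)+5\sum_{e\in E_{s'}\setminus E_s}z_e+n\epsilon.$$
Moreover, $G_s(z)-\sum_eD(z_e,\ell_0)$ is convex. First-order optimality of $z^s$ therefore gives $G_s(z^-)\ge g_s+\sum_{e\in E_s}D(z_e,z^s_e)$. With the convention $z^s_e=\ell_0$ for $e\notin E_s$, these two inequalities yield
$$\sum_e\Big(\sqrt{z^{s'}_e}-\sqrt{z^s_e}\Big)^2\le g_{s'}-g_s+n\epsilon.\tag{3}$$

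Sum (3) over all dyadic intervals $[s,s']$ of updates. The terms telescope for each interval length, so the total is $O(n\log^2M)$.

A reset from $a$ to $b$ has $|a-b|=O(1/\xi)\cdot(\sqrt a-\sqrt b)^2$. The interval since the previous reset of that edge, or since update $0$, splits into $O(\log M)$ dyadic intervals. Different resets of the same edge use different dyadic intervals. By Cauchy–Schwarz, as in the Rademacher–Menshov inequality, the variation is
$$U=O(\xi^{-1}n\log^3M)=O(n\log^7M).$$
The starting values $\ell_0$ contribute only $O(1)$.

*Movement.* Perform each update in three steps:

1. Raise the lengths of old edges that increase.
2. Lower the lengths that decrease. New edges are lowered from $n$.
3. Advance the current nodes if a layer was added.

By concavity and (2), step 1 increases the sum of the current values $f_p$ by at most $2\lambda U$ over the whole phase. By (1), step 3 changes these values by at most $5U+nT\epsilon$ in total, and it moves the distributions by $O(\gamma(U+1))$. Since $f_p\in[0,1]$, the total decrease in step 2 is $O(\lambda U+n)$.

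Within step 1 or step 2, all weights $(1+X(c,p))^{-\gamma}$ change in the same direction. Hence $\pi_p$ moves by at most twice the change in $\ln Z_p$, which is $2\gamma$ times the change in $f_p$. The total movement is thus $O(\gamma(\lambda U+n))=O(n\log^{11}M)$. ∎

### 4.3 Proof of Lemma 2

A phase can record only polynomially many requests. Processes that are very close must therefore receive exactly the same ticket.

Let $\delta=1/(10n)$. For $y\in\mathbb R^V$, let $\operatorname{snap}(y)$ be the vector $y'$ that minimizes
$$\tfrac12\|y'-y\|_2^2+\delta\sum_{\{u,v\}}|y'_u-y'_v|.$$

**Lemma 5.** *Let $y'=\operatorname{snap}(y)$. Then $|y'_v-y_v|\le1/10$ and $|y'_u-y'_v|\le\max\{0,|y_u-y_v|-2\delta\}$. Moreover, the map $a\mapsto\exp(\operatorname{snap}(\ln a))$ on positive vectors, with $\exp$ and $\ln$ taken coordinatewise, is $2$-Lipschitz in the $\ell_1$-norm.*

**Floors.** For an edge $e$, let $\zeta_t(e)$ be the probability, given $\mathcal F_t$, that its endpoints have different hidden labels. From the creation of $e$ onward this is a martingale. Let $\zeta^*(e)$ be its running maximum. We set $\ell_e$ to the smallest number $2^j\ell_0\ge4\zeta^*(e)/\rho$ with integer $j\ge0$, capped at $2$.

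**Handling a Request.** At time $t$ we first update the floors. We then add a layer if one of the following holds.

- (i) The current nodes of $u_t$ and $v_t$ are at distance more than $\delta/(10\gamma)$ under $\tilde z$.
- (ii) For some $v$, the label $A_t(v)$ differs from the hidden label of its current node with conditional probability more than $\rho/2$.

If an update would make $\sum_e\ell_e>n$, we start a new phase at time $t$ instead.

To assign tickets, apply the map of Lemma 5 to the vector $(\pi_v(c))_{v\in V}$, separately for each node $c$. Call the result $\hat\pi_v(c)$, and put
$$q_v(c)=\max\{0,\hat\pi_v(c)-2^{1-\gamma}\}.$$
Then $q_v(c)\le2$ and $\|q_v\|_1\ge1/2$.

Once per phase, draw an infinite sequence of independent uniform pairs $(c,\theta)$, where $c$ is a node and $\theta\in[0,2]$. Process $v$ receives the node $c$ of the first pair with $\theta<q_v(c)$. Two vectors $q,q'$ produce different tickets with probability at most $\|q-q'\|_1/\|\max(q,q')\|_1\le2\|q-q'\|_1$.

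**Length of a Phase.** Each layer caused by (ii) contains an edge with floor $2$, so there are at most $n/2$ such layers.

Group the layers caused by (i) into consecutive blocks of $n$. The $n$ request edges of a block form a cycle on $V$. Hence, just before one of these layers is added, the two requested current nodes are joined by a path of edges created since the block began. By (i), this path has length more than $\delta/(10\gamma)$. Different blocks give edge-disjoint paths, so Lemma 4 bounds the number of blocks by $O(\gamma n\log^7M/\delta)$.

The phase thus has $O(n^3\log^{10}M)$ layers, which is less than $T$ when $c_0$ is large. This reasoning applies to every prefix with at most $T$ layers, so the limit is never reached. There are at most $2M$ edges and each floor rises $O(\log M)$ times. So there are at most $M^2$ updates, as assumed.

**Part (a).** Let $p$ be the current node of $v$. We have $Z_p\ge1$, so $q_v(c)>0$ implies $X(c,p)<1$. Hence $c$ and $p$ are joined by a path of edges whose floors sum to less than $2$. None of these floors is capped, so the sum of $\zeta_t(e)$ along the path is less than $\rho/2$. Rule (ii) bounds the remaining probability by $\rho/2$.

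**Part (b).** If a request adds no layer and starts no phase, then (1) bounds the gap between $\ln\pi_{u_t}(c)$ and $\ln\pi_{v_t}(c)$ by $2\delta$ for all $c$. By Lemma 5, the two processes have the same ticket.

If a request creates the request edge $e$, then (1) and Lemma 5 show that the tickets differ with probability $O(\gamma(\tilde z_e+\epsilon))$. Lemmas 4 and 5 bound the sum of these probabilities, as well as the expected number of ticket changes. Starting a phase costs at most $n+1$. Altogether, each phase has expected cost $O(n\log^{11}n)$.

It remains to count the phases. Let $\zeta(e)$ be the value of $\zeta_t(e)$ when $e$ is created. Conditioned on that moment, Doob's maximal inequality gives
$$\mathbb E\,\ell_e\le3\ell_0+2\int_{\ell_0}^1\frac{4\zeta(e)}{\rho y}\,dy=3\ell_0+O(\log n)\,\frac{\zeta(e)}\rho$$
for the final floor of $e$. Distinct edges correspond to distinct requests, or to disjoint time intervals of a process. Therefore $\mathbb E\sum_e\zeta(e)\le\mathbb E\operatorname{cost}(A)$.

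For this count, regard the update that ends a phase as part of that phase. Each completed phase then has total floor more than $n$. The terms $3\ell_0$ contribute at most $1$ per phase. So the expected number of phases is
$$O\big(1+\log n\cdot\mathbb E\operatorname{cost}(A)/(n\rho)\big),$$
which proves (b). ∎

## 5 Analysis

Let $y(v,a)$ be the total weight of the active tickets of $v$ at $a$. Let $Y(v,a)$ be the sum of $y(v,\cdot)$ over the children of $a$. All probabilities in the next lemma are conditioned on $\mathcal F_t$.

**Lemma 6.** *The following hold at every time.*

*(a) For $a$ other than the root, $y(v,a)\le(1+2\eta)x(v,a)$ and $\Pr[v\in B^a]\ge(1-2\eta)x(v,a)$.*

*(b) If $a$ is the root, or an internal node with $y(v,a)>0$, then $Y(v,a)\ge(1-7\eta)x(v,a)>0$.*

*(c) Let $P$ be the set of holders of an active ticket at $a$, and let $b$ be a leaf in the subtree of $a$. Then*
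$$\sum_{v\in P}\frac{s(v,b)\Pr[v\in B^b]}{x(v,a)}\le2.$$

*Proof.* By Lemma 2(a), the values $x(\cdot,a)$ of two holders of a scale-$j$ ticket differ by at most $2\rho_j\le\eta R_j$. The bit of some holder always agrees with the status of the ticket. So the ticket of $v$ is active if $x(v,a)\ge(1+2\eta)R_j$, and inactive if $x(v,a)\le(1-\eta)R_j$. Since the weights telescope,
$$(1-3\eta)x(v,a)-\varphi_a\le y(v,a)\le(1+2\eta)x(v,a).$$
By Lemma 2(a) again, $\Pr[v\in B^a]\ge x(v,a)-\eta y(v,a)$. This proves (a).

Summed over the children of $a$, the values $x(v,\cdot)$ give $\Pr[v\in B^a]$, and the values $\varphi$ give $\eta\varphi_a$. Under the assumption of (b) we have $x(v,a)\ge\varphi_a/2$. Hence
$$Y(v,a)\ge\big((1-3\eta)(1-2\eta)-2\eta\big)x(v,a),$$
which proves (b).

For (c), let $c$ be the ticket. If $v\in P$ lies in $B^b\subseteq B^a$, then OPT keeps $v$ on $b$ and $A^a(c)=1$. As OPT respects the capacity of $b$,
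$$\sum_{v\in P}s(v,b)\Pr[v\in B^b]\le\Pr[A^a(c)=1].$$
For each $v\in P$, the right side is at most $x(v,a)+\rho_j\le2x(v,a)$. ∎

By (b), the routing is well defined.

### 5.1 The Cost

Define $\kappa_a=\sum_j\omega_j\,\mathbb E\operatorname{cost}(\tau^{a,j})$.

**Lemma 7.** *For a suitable $\mu=\operatorname{polylog}(N)$,*
$$\sum_aW_a\kappa_a\le\operatorname{polylog}(N)\cdot\big(\mathbb E\operatorname{cost}(\mathrm{OPT})+N\big).$$

*Proof.* Fix a node $a$ and a scale $j$, and write $A=A^a$. Let $\chi_v$ be the number of times $v$ enters or leaves $A$.

*Bits.* Consider the intervals from a switch-off of $v$'s bit to the next switch-on, or to the horizon. Their endpoints are stopping times. So the expected total increase of $x(v,a)$ over these intervals equals that of $\mathbf 1[v\in A]$, and is at most $\mathbb E\chi_v$. A completed interval contributes at least $\eta R_j\ge\omega_j$. The unfinished one contributes at least $-1$. Thus the bit switches $O((1+\mathbb E\chi_v)/\omega_j)$ times in expectation.

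*Statuses.* Count the processes whose bit disagrees with the status of their ticket. A bit switch or a ticket change raises this count by at most one. A status change lowers it by the number of holders. So the changes of $\tau^{a,j}$ number $O(n)$ plus a constant times the number of bit switches and ticket changes. Also, holders of the same ticket have the same value under $\tau^{a,j}$. With Lemma 2(b), summing over the scales gives
$$\kappa_a\le\operatorname{polylog}(N)\cdot\big(n+\mathbb E\operatorname{cost}(A^a)\big).\tag{4}$$

*The sets $B^a$.* Say that $v$ is *wrong* at scale $j$ if it holds an active ticket whose hidden label differs from $\mathbf 1[v\in A]$. Then $B^a$ consists of the members of $A$ that are wrong at no scale.

When $v$ starts to hold an active ticket, it is wrong with probability at most $\rho_j$. While it keeps that ticket, this can change only when $v$ enters or leaves $A$. Counting also the two ends of each holding period, wrongness changes at most $2\rho_j$ times per period in expectation, plus $2\mathbb E\chi_v$ times overall.

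If a request is separated by $B^a$ but not by $A$, then at some scale its endpoints have different values under $\tau^{a,j}$ and one of them is wrong. Given that the values differ, this has probability at most $2\rho_j$.

Since $\rho_j\le\omega_j$, these bounds and (4) yield
$$\mathbb E\operatorname{cost}(B^a)\le L\big(n+\mathbb E\operatorname{cost}(A^a)\big)$$
for some $L=\operatorname{polylog}(N)$ that does not depend on $\mu$.

*Summing over the tree.* The sets $S^a$ of the children of a node $a'$ are disjoint. Summing over these children therefore gives
$$\sum_a\operatorname{cost}(A^a)\le\operatorname{cost}(B^{a'})+\sum_a\operatorname{cost}(S^a).$$
At the root, $\operatorname{cost}(B^{a'})=0$. So $\Psi=\sum_aW_a\,\mathbb E\operatorname{cost}(A^a)$ satisfies
$$\Psi\le\mathbb E\operatorname{cost}(\mathrm{OPT})+\frac L\mu\Big(\Psi+n\sum_aW_a\Big).$$
Choose $\mu=\operatorname{polylog}(N)$ at least $2L$ and at least $1/\eta$, and apply (4). ∎

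**Lemma 8.** *Without the fallback, the expected cost of the routing after its initial placement is $O(\Lambda)\sum_aW_a\kappa_a$.*

*Proof.* Fix the tickets. From $a'$, process $v$ continues to the child $a$ with probability $y(v,a)/Y(v,a')$. By Lemma 6 and $(1+2\eta)/(1-7\eta)\le e^{10\eta}$, it reaches $a'$ with probability at most
$$e^{10\eta h}x(v,a')\le3Y(v,a').$$

Compare the tickets of $v$ with a second set of tickets: either its own at the next time step, or those of its partner in a request. If the two routes split at $a'$, the two lists there differ. Then one of the first $\Lambda$ points of the union of the two sets belongs to their symmetric difference. If this difference has weight $\omega$ at the children of $a'$, the probability of this is at most $\Lambda\omega/Y(v,a')$.

That event is independent of whether $v$ reaches $a'$. So the routes split at $a'$ with probability at most $3\Lambda\omega$, and they then end at distance at most $4W_a$, where $a$ is a child of $a'$. Summing over nodes, processes and times proves the lemma. ∎

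### 5.2 The Loads

**Lemma 9.** *For every constant $c_1$ there are $\Lambda=O(h^2\log N)$ and $C=O(h\log N)$ with the following property. Given $\mathcal F_t$, the routing produces a load above $C$ with probability at most $N^{-c_1}$.*

*Proof.* Fix a server $b$, and let $a_0,\dots,a_h=b$ be the path from the root. Put
$$p_v=s(v,b)\Pr[v\in B^b\mid\mathcal F_t],\qquad L_i=\sum_{v\text{ reaches }a_i}\frac{p_v}{x(v,a_i)}.$$
We have $L_0\le1$. By Lemma 6(a), the load of $b$ is at most $2L_h$.

Condition on the routing down to $a_{i-1}$, and consider only processes that reach this node. Let $\theta_v=(1+\eta)\Lambda/Y(v,a_{i-1})$. Let $\mathcal E_i$ be the event that each such $v$ has at least $\Lambda$ points in $[0,\theta_v]$. By a Chernoff bound, $\mathcal E_i$ fails with probability at most $ne^{-\eta^2\Lambda/4}$.

Now fix the Poisson points as well. Then $L_i$ is a sum of independent terms, one for each list. All processes that enter $a_i$ through one list hold a common active ticket at $a_i$. So each term lies in $[0,2]$, by Lemma 6(c).

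Let $N_v$ count the points in $[0,\theta_v]$ that belong to active tickets of $v$ at $a_i$. On $\mathcal E_i$, the conditional mean of $L_i$ is at most
$$Q=\sum_{v:\,y(v,a_i)>0}\frac{p_v}{x(v,a_i)}\cdot\frac{N_v}\Lambda.$$
The variable $Q$ is a sum over Poisson points, and again each point contributes at most $2$. Since $\mathbb EN_v=y(v,a_i)\theta_v$, Lemma 6 gives $\mathbb EQ\le e^{11\eta}L_{i-1}$.

For both kinds of sums $Z$ and for $0\le\nu\le1/2$, we have $\mathbb Ee^{\nu Z}\le\exp(\nu(1+2\nu)\mathbb EZ)$. Applying this twice, for $\nu\le\eta$, gives
$$\mathbb E\big[e^{\nu L_i}\mathbf 1_{\mathcal E_i}\big]\le\exp\big(\nu e^{17\eta}L_{i-1}\big).$$
Start with $\nu=\eta/2$ at $i=h$ and iterate upward. The parameter stays below $\eta$, because $e^{17\eta h}<2$. Hence
$$\mathbb E\big[e^{\eta L_h/2}\,\mathbf 1_{\mathcal E_1\cap\dots\cap\mathcal E_h}\big]\le e^\eta.$$
By Markov's inequality, the load of $b$ exceeds $C$ with probability at most $e^{\eta-\eta C/4}+hne^{-\eta^2\Lambda/4}$. A union bound over the servers finishes the proof. ∎

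**Theorem 10.** *Every network has a randomized $\operatorname{polylog}(N)$-competitive algorithm with augmentation $O(\log^2N)$. For networks with $h$ levels, augmentation $O(h\log N)$ suffices.*

*Proof.* On a $\mu$-tree, the fallback guarantees augmentation $O(h\log N)$. Lemmas 7 and 8 bound all costs except those of the fallback and the initial placement. The latter is absorbed by $\beta$.

The fallback causes migration only at times when some $\tau^{a,j}$ changes. It causes communication cost only when the requested processes differ under some $\tau^{a,j}$. Each such time adds at least $N^{-O(1)}$ to $\sum_{a,j}W_a\omega_j\operatorname{cost}(\tau^{a,j})$. By Lemma 9, the expected extra cost at such a time is $O(N^{-c_1}n\mu\Delta)$. For large $c_1$, the total extra cost is therefore at most $\sum_aW_a\kappa_a$.

Now apply Lemma 1, recalling that every $\mu$-tree has depth $O(\log N)$. ∎

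## 6 Regular Hierarchies

In a regular hierarchy, all children of a node are interchangeable. Greedy packing can then replace the routing.

**Theorem 11.** *Every regular network with $h$ levels has a randomized $O(h^2\log^{12}n)$-competitive algorithm with augmentation $O(h)$.*

*Proof.* Let $\eta=1/(100h)$, and let $\mu$ be a large constant times $h$. Let $k_i$ be the number of processes that fit below a node of depth $i$. Label each process by its depth-$i$ node in OPT, and let $\tau^i$ be the tickets that Lemma 2 provides for this labeling with $\rho=1/2$. At most $k_i$ processes share a label. By Lemma 2(a), a ticket therefore has at most $2k_i$ holders.

We work from the root down. At a node of depth $i-1$, a *group* consists of the processes assigned to that node that hold the same ticket under $\tau^i$. Each group is placed in one child, and its *stamp* is its size when it was last placed. After each change, remove all groups whose size is not within a factor $1+\eta$ of their stamp. Insert these and all new groups one by one, each into the child of smallest total stamp.

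Suppose that nodes of depth $i-1$ always hold at most $C_{i-1}k_{i-1}$ processes. Then the total stamp of a child never exceeds $(1+\eta)C_{i-1}k_i+2k_i$. So we may take $C_i=(1+\eta)^2C_{i-1}+3$. Since $C_0=1$, we get $C_h=O(h)$.

Let $M_i$ count how often processes change their depth-$i$ node. Between two placements of a group, the number of changes to its membership is $\Omega(\eta)$ times its size. A process changes its group only when its ticket or its depth-$(i-1)$ node changes. Hence $M_i=O(h)\cdot(\operatorname{cost}(\tau^i)+M_{i-1})$. By the choice of $\mu$,
$$\sum_iW_iM_i=O(h)\sum_iW_i\operatorname{cost}(\tau^i).$$
A request that is first separated at depth $i$ is also separated by $\tau^i$. Lemma 2(b) and Lemma 1 complete the proof. ∎

## 7 Lower Bound

**Theorem 12.** *There is a constant $c_2>0$ such that the following holds for all sufficiently large $N$, all integers $1\le C\le c_2\log N/\log\log N$, and all $\alpha\ge1$. There is a two-level network with $nm\Delta\le N$, unit processes and two server capacities, on which every randomized algorithm with augmentation $C$ has competitive ratio at least*
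$$c_2\,N^{c_2/(C\log\log N)}.$$

We use Yao's principle and describe a random input for a deterministic algorithm. Fix an integer $D\ge C$ and put
$$K=C+1,\qquad J=6C,\qquad L=2CJ,\qquad r=2^D,\qquad R=\lfloor r^{1/(J+1)}/2\rfloor.$$
We may assume $R\ge2$, since otherwise the bound we prove is trivial. Choose a prime $q$ with $40LD<q\le80LD$, and let $Q=q^D$. Unless stated otherwise, polynomials are univariate over $\mathbb F_q$ and have degree at most $D$.

**The Network.** There is one *rack* for each of the $Q$ polynomials $b$ with $b(0)=0$. A rack has one large server of capacity $K$ and $n$ small servers of capacity $1$. Distances are $1$ within a rack and $\Delta$ between racks. All processes start on small servers.

**Items.** Let $x_1,\dots,x_r$ enumerate $\{0,1\}^D$. For $t\le r$ and $w\in\mathbb F_q^D$, the *line* $(t,w)$ is the map $\theta\mapsto x_t+\theta w$. A *cell* is a pair $(\theta,y)$ with $\theta\in\mathbb F_q\setminus\{0\}$ and $y\in\mathbb F_q^D$. The line passes through this cell if $x_t+\theta w=y$. For each $t$, exactly one line passes through each cell.

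For each line $(t,w)$ and polynomial $c$ there is an *item* $(t,w,c)$, consisting of $K$ processes. One of them is its *leader*, and the rack of an item means the rack of its leader. The *value* of the item at a cell $(\theta,y)$ on its line is $c(\theta)$.

Choose a uniformly random multilinear polynomial $f$ in $D$ variables over $\mathbb F_q$. The values $f(x_t)$ are independent and uniform. An item $(t,w,c)$ is *live* if $c(0)=f(x_t)$. Its *home* is then the rack
$$\theta\mapsto c(\theta)-f(x_t+\theta w).$$
The $Q^2$ live items with first coordinate $t$ form *group $t$*.

**Probes.** A *probe* of a set of items consists of $P=\lceil\alpha\Delta rRJQ^2\rceil$ passes. In each pass, the leader of every item in the set is requested together with each other process of that item.

**The Sequence.** There are rounds $t=1,\dots,r$, and the first $r/2$ are empty. For $t>r/2$ and $1\le i\le R$, put
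$$t_0=t,\qquad t_j=t-i(2R)^j\quad(1\le j\le J).$$
These numbers are positive because $(2R)^{J+1}\le r$.

Round $t$ contains one probe for each choice of

- an index $i\le R$,
- a cell $(\theta,y)$, and
- a map $g:\mathbb F_q\to\{1,\dots,J\}$ that is constant or equals $1$ outside a set of $C+1$ arguments.

The probe consists of the live items $(t_j,w,c)$ whose line passes through the cell and that satisfy $g(c(\theta))=j$. Note that the requests before round $t'$ depend only on $f(x_1),\dots,f(x_{t'-1})$.

Finally, set $\Delta=rR\,qQ^2\,(J+(qJ)^{C+1})$.

**Lemma 13.** *$\operatorname{cost}(\mathrm{OPT})\le3\alpha K\Delta rQ^2$.*

*Proof.* The items of a probe have distinct homes. Indeed, the home $b$ determines $c(\theta)=b(\theta)+f(y)$. This determines $j$, hence the line, and hence $c$. In particular, a probe has at most $Q$ items, and the total size of all probes is at most $\Delta$.

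First move every live item to small servers in its home. This costs at most $\alpha K\Delta rQ^2$. For each probe, move its items to the large servers of their homes, and move them back afterwards. This serves all requests for free and costs at most $2\alpha K\Delta$ in total. ∎

We turn to the online algorithm. Fix $t>r/2$ and $i$. The *snapshot* of group $t_j$ records the racks of its items at the start of round $t_{j-1}$. An item of this group is *stable* if it stays in its snapshot rack until the end of round $t$. It is *crowded* if the snapshot places more than $2C$ live items of its line in its rack.

For a cell and a rack $b$, define the *$j$-th list* as follows. It contains the values at that cell of all non-crowded items of the older groups $t_{j+1},\dots,t_J$ whose line passes through the cell and whose snapshot rack is $b$. Each list has at most $L$ values.

An item $(t_j,w,c)$ is *stale* if, for some rack, its value belongs to the $j$-th list at half or more of the cells of its line. Let $U_{t,i}$ and $S_{t,i}$ be the numbers of unstable and of stale items in the groups $t_1,\dots,t_J$.

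**Lemma 14.** *$\mathbb E\,S_{t,i}\le JQ^2/10$.*

*Proof.* Fix $j$, a line and a rack. Suppose that $4L$ distinct polynomials each agree with the lists at $(q-1)/2$ or more cells. Any two of them agree with each other at no more than $D$ cells. So together they account for at least
$$2L(q-1)-8L^2D>L(q-1)$$
list entries, which is impossible. Hence at most $4LQ$ items on the line are stale, whether live or not.

The $j$-th lists are determined by the start of round $t_j$, so they are independent of $f(x_{t_j})$. Each stale item is therefore live with probability $1/q$. Summing over the $JQ$ lines gives $4LJQ^2/q\le JQ^2/10$. ∎

**Lemma 15.** *If the algorithm pays less than $P$ in total, then $2U_{t,i}+S_{t,i}\ge JQ^2/2$.*

*Proof.* Every probe has a pass that costs nothing. During this pass no process moves, and each probed item lies entirely on one server. That server is large because $K>C$, and it holds at most $C$ items. So a probe has at most $C$ stable items in any rack. This has two consequences.

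1. Each rack holds at most $C$ stable items of any one line. To see this, take $g$ constant.
2. At each cell, the stable items in a rack have at most $C$ distinct values. Otherwise some $g$ would select $C+1$ of them.

By the first fact, there are at most $U_{t,i}$ stable crowded items. Call an item *good* if it is stable, not crowded and not stale. At least $JQ^2-2U_{t,i}-S_{t,i}$ items are good.

A stable item generates one triple (cell, rack, value) at each cell of its line. By the second fact, there are at most $C(q-1)Q^2$ distinct triples.

Consider a good item. Since it is not stale, more than $(q-1)/2$ of its triples are generated by no good item of an older group. Within its own group, it shares triples only with the fewer than $C$ other stable items of the same line and rack, and at most $D$ triples with each. So at least
$$(q-1)/2-CD\ge(q-1)/3$$
of its triples are generated by no other good item of the same or an older group. These sets of triples are disjoint for different good items. Thus there are at most $3CQ^2=JQ^2/2$ good items. ∎

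*Proof of Theorem 12.* An item counted by $U_{t,i}$ in group $t_j$ changes its rack in some round $t'\in[t_{j-1},t]$. Its age $t'-t_j$ at that moment lies in
$$\big[\,i(2R)^j-i(2R)^{j-1},\ i(2R)^j\,\big].$$
Since $i\le R$ and $R\ge2$, these intervals are disjoint for different pairs $(i,j)$. So the migration determines $i$ and $j$, and hence $t$. No migration is counted twice, and the algorithm pays at least $\alpha\Delta\sum_{t,i}U_{t,i}$.

By Lemma 15 and the choice of $P$, in every case the algorithm pays at least
$$\alpha\Delta\sum_{t,i}\big(JQ^2/4-S_{t,i}/2\big).$$
There are $rR/2$ pairs $(t,i)$. By Lemma 14, the expected cost is at least $\alpha\Delta rRJQ^2/10$. Comparing with Lemma 13 gives the ratio
$$\frac{RJ}{30K}\ge\frac R{10}\ge\frac{2^{D/(7C)}}{40}.$$

The argument for the online algorithm works from any starting assignment, and OPT ends with all processes on small servers. We can therefore repeat the construction with independent choices of $f$, which eliminates the additive term.

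Finally, $C\le D$ gives $q=O(D^3)$, so $n$, $m$ and $\Delta$ are all at most $2^{O(D\log D)}$. Taking $D$ to be a small constant times $\log N/\log\log N$ proves the theorem. ∎

## A Omitted Proofs

### A.1 Proof of Lemma 1

*Unknown distributions.* Fix $H$. There are finitely many request sequences and finitely many deterministic algorithms with augmentation $C$. Apply the minimax theorem to the payoff $\operatorname{cost}-\Gamma\cdot\operatorname{cost}(\mathrm{OPT})$. This gives one randomized algorithm that meets the bound on all sequences of length $H$. It also meets it on shorter sequences, which can be padded with requests $\{v,v\}$.

An algorithm is described by the probability of each sequence of assignments on each request prefix. As $H\to\infty$, these countably many numbers converge along a subsequence. The limit is an online algorithm that meets the bound on every finite sequence.

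*General $\alpha$.* Serve each request in the current assignment. Then, with probability $1/\alpha$, pass it to a simulated algorithm for $\alpha=1$, and copy that algorithm's migrations at the start of the next step.

By the triangle inequality, the distance of a passed request before these migrations is at most the simulated cost of that step. Our expected cost is therefore at most $2\alpha$ times the expected simulated cost. The optimum for the passed requests with unit migration cost has expectation at most $\operatorname{cost}(\mathrm{OPT})/\alpha$. So we lose a factor $2$.

*Trees.* By [12], every $m$-point metric is dominated by a random ultrametric in which each distance grows by a factor $O(\log m)$ in expectation. We may truncate its distances at $\Delta$. For an $h$-level network this step is not needed.

Round the distances of the ultrametric up to powers of $\mu$, and let $W_1>W_2>\dots$ be the resulting values. Take as nodes of depth $i$ the classes of the relation "distance less than $W_i$". This gives a $\mu$-tree that stretches distances by a factor between $1$ and $4\mu$. The rounding preserves regularity and does not increase the number of levels. ∎

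### A.2 Proof of Lemma 3

For a positive vector $a$ indexed by the nodes, define the power mean
$$\mathcal M(a)=\Big(\frac1M\sum_wa_w^{-\gamma}\Big)^{-1/\gamma}.$$
It is concave, nondecreasing and homogeneous, and $\min a\le\mathcal M(a)\le M^{1/\gamma}\min a$. Its partial derivatives are $\psi_w=\frac1M(\mathcal M(a)/a_w)^{\gamma+1}$. They satisfy
$$\sum_w\psi_wa_w=\mathcal M(a),\qquad1\le\sum_w\psi_w\le M^{1/\gamma}.\tag{5}$$
The equality and the upper bound follow from $\frac1M\sum_w(\mathcal M(a)/a_w)^\gamma=1$. The lower bound follows from the same identity and Jensen's inequality.

Put $J=\lceil3\log_2M\rceil$, $\theta=1/J$ and $\kappa=\theta/4$. Choose $\gamma=\Theta(\log^3M)$ such that $M^{(J+1)/\gamma}\le1+\kappa$.

All functions below are zero when their two arguments coincide. For $c\ne p$, let $D_0(c,p)$ be the length of the pair, and define
$$D_{j+1}(c,p)=\mathcal M_w\big(D_j(c,w)+D_j(w,p)\big),$$
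$$X_0=D_J,\qquad X_{j+1}(c,p)=\mathcal M_w\big(D_J(c,w)+(1+\theta)X_j(w,p)\big).$$
We set $X=X_J$. The first recursion approximates shortest paths. The second makes the approximation almost Lipschitz in $p$.

Shortest paths have at most $2^J$ edges, so $d\le D_J\le M^{J/\gamma}d$. Taking $w=p$ for the upper bound, we get
$$d\le X_j\le(1+\kappa)d\qquad\text{for all }j.\tag{6}$$
Part (a) follows.

For (b), we show by induction that
$$X_j(c,p')\le X_j(c,p)+K_j\,d(p,p')+2^{-j}d(c,p),\qquad K_j=(1+\kappa)^{j+1}(1+\theta)^j.$$
For $j=0$, and whenever $c\in\{p,p'\}$, this follows from (6).

Otherwise, let $a_w=D_J(c,w)+(1+\theta)X_j(w,p)$, and let $\psi$ be the gradient of $\mathcal M$ at $a$. Concavity and the induction hypothesis give
$$X_{j+1}(c,p')\le X_{j+1}(c,p)+(1+\theta)\sum_w\psi_w\big(K_j\,d(p,p')+2^{-j}d(w,p)\big).$$
We have $a_w\ge d(c,p)+\theta d(w,p)$. So (5) and (6) give
$$\theta\sum_w\psi_wd(w,p)\le\mathcal M(a)-d(c,p)\le\kappa\,d(c,p).$$
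Since $\sum_w\psi_w\le1+\kappa$ and $(1+\theta)\kappa/\theta\le1/2$, the induction step follows. Finally, $K_J\le e^{3/2}<5$ and $2^{-J}\le\epsilon$, which proves (b).

For (c), note that $f_p=\ln\mathcal M_c(1+X(c,p))$. It is composed of smooth, concave, nondecreasing functions. Its range follows from $X(p,p)=0$. Multiplying all lengths by $\nu\ge1$ increases $f_p$ by at most $\ln\nu$. All partial derivatives are nonnegative, so $z_e\,\partial_ef_p\le1$.

For (d), view $e^{f_p}$ as a circuit of nonnegative linear combinations and power means. Each path in the circuit contains at most $2J+1$ power means. If the inputs change by factors in $[e^{-\xi},e^\xi]$, then so does the value of every gate. Each derivative $\psi_w$ then changes by a factor of at most $e^{2\xi(\gamma+1)}$.

By the chain rule, $\partial_ee^{f_p}$ is a sum over paths of products of such derivatives and positive constants. Hence $\partial_ef_p$ changes by a factor of at most $\exp(2\xi(\gamma+1)(2J+1)+\xi)$. This is less than $2$ for $\xi=1/(40\gamma J)$. ∎

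### A.3 Proof of Lemma 5

The optimality conditions read
$$y_v=y'_v+\delta\sum_{w\ne v}\sigma_{vw},$$
where $\sigma_{vw}=-\sigma_{wv}\in[-1,1]$, and $\sigma_{vw}=1$ whenever $y'_v>y'_w$. In particular, $|y'_v-y_v|\le n\delta=1/10$.

If $y'_u>y'_v$, then $\sigma_{uw}\ge\sigma_{vw}$ for every other $w$, and $\sigma_{uv}-\sigma_{vu}=2$. Thus $y_u-y_v\ge y'_u-y'_v+2\delta$. This proves the second claim.

Now sum the optimality conditions over a maximal block of equal coordinates of $y'$. The common value of the block equals the average of $y$ over the block, plus a constant that depends only on the ordered partition into blocks. There are finitely many such partitions, and $\operatorname{snap}$ is Lipschitz because it is a proximal map.

Let $a$ move along a line segment, and put $y=\ln a$. At almost every point, the velocity $\dot y'$ is obtained by averaging $\dot y$ over the current blocks. Since $e^{y'_v}$ is constant on each block,
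$$\sum_ve^{y'_v}|\dot y'_v|\le\sum_ve^{y'_v}|\dot y_v|\le e^{1/10}\sum_va_v|\dot y_v|=e^{1/10}\|\dot a\|_1.$$
Integrating along the segment proves the last claim. ∎
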